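# Eigenvalues of general Toeplitz–Hessenberg matrices and zeros of Faber polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $n\times n$ Toeplitz–Hessenberg matrices of an arbitrary convergent Laurent series with a simple pole. We prove that their empirical eigenvalue measures converge to an explicit limit as $n\to\infty$ outside a set of density zero. The only possible exceptions are symbols whose dominant singularities are finitely many algebraic branch points in resonance, and for these the same holds within an arithmetic progression. It follows that the zeros of the Faber polynomials of any continuum with a singular exterior map approach the equilibrium distribution along a set of degrees of positive density. For a Jordan domain this set has density one.

**Contents.** 1. Introduction and main result. 2. Exponentially small determinants. 3. Hankel matrices. 4. Masses. 5. Energy estimates. 6. A closed positive current. 7. Convergence of the counting measures.

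## 1. Introduction and main result

Let $a_\nu\in\mathbf C$, $\nu\ge0$, satisfy $\limsup|a_\nu|^{1/\nu}<\infty$, and put
$$a(z)=\frac1z+\sum_{\nu\ge0}a_\nu z^\nu.\tag{1.1}$$
With $a_{-1}=1$ and $a_\nu=0$ for $\nu<-1$, the *Toeplitz–Hessenberg matrix* of this symbol is $T_n=(a_{j-k})_{1\le j,k\le n}$. Write $p_n(\lambda)=\det(\lambda-T_n)$ and $p_0=1$. Expansion along the first column gives
$$\frac1{a(z)-\lambda}=\sum_{n\ge1}p_{n-1}(\lambda)z^n.\tag{1.2}$$
Our subject is the behavior for large $n$ of
$$\mu_n=\frac1n\sum_{p_n(\lambda)=0}\delta_\lambda,$$
where the eigenvalues are repeated according to multiplicity.

Let $R\in\,]0,\infty]$ be the radius of the largest disc $|z|<R$ to which $a$ extends meromorphically. Let $\varrho(\lambda)$ be the smallest modulus of a solution of $a(z)=\lambda$ in this disc, with $\varrho(\lambda)=R$ if there is none. This is the radius of convergence of (1.2). The function $V=-\log\varrho$ is subharmonic, continuous with values in $[-\infty,\infty[$, and equal to $\log|\lambda|+o(1)$ at infinity, see [Ul71, Oh04]. Hence
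$$\mu=\frac1{2\pi}\Delta V\tag{1.3}$$
is a probability measure.

### 1.1. Eigenvalue distribution

We say that $a$ has *algebraic singularities* if $R<\infty$ and

1. $a$ continues meromorphically across every point of $|z|=R$, except for finitely many points $z_1,\dots,z_p$;
2. near each $z_i$, $a$ is a meromorphic function of $(1-z/z_i)^{1/d}$ for some integer $d$.

The values $a(z_i)\in\mathbf C\cup\{\infty\}$ are then well defined. We call $a$ *resonant* if it has algebraic singularities and there are $i\ne j$ such that $a(z_i)=a(z_j)$ and $z_i/z_j$ is a root of unity.

**Theorem 1.1.** *Let $a$ be any symbol of the form (1.1). There is a set $\mathcal E\subset\mathbf N$ of density zero with the following properties.*

*(a) If $a$ is not resonant, then $\mu_n\rightharpoonup\mu$ weakly as $n\to\infty$, $n\notin\mathcal E$.*

*(b) If $a$ is resonant, there is an infinite arithmetic progression $\Lambda$ such that $\mu_n\rightharpoonup\mu$ as $n\to\infty$, $n\in\Lambda\setminus\mathcal E$.*

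Nothing is assumed about the boundary behavior of $a$. The distinction between the two cases is necessary. For the resonant symbol $a(z)=z^{-1}\sqrt{1-z^2}$, the measure $\mu$ is the equilibrium measure of the lemniscate $|1+\lambda^2|=1$, while (1.2) gives $p_{2j+1}(\lambda)=\lambda(1+\lambda^2)^j$. This lemniscate example goes back to Ullman [Ul60].

### 1.2. Faber polynomials and related results

Let $K\subset\mathbf C$ be a continuum with connected complement, scaled to have capacity $1$. Let $\Psi(w)=w+\mathcal O(1)$ map $|w|>1$ conformally onto $\mathbf C\setminus K$. The Faber polynomials of $K$ are defined by
$$\frac{w\Psi'(w)}{\Psi(w)-\lambda}=\sum_{n\ge0}F_n(\lambda)w^{-n}.\tag{1.4}$$
Let $\nu_n$ be the normalized zero counting measure of $F_n$, and let $\mu_K$ be the equilibrium measure of $K$.

**Theorem 1.2.** *Suppose that $\Psi$ has at least one singular point on $|w|=1$. Then $\nu_n\rightharpoonup\mu_K$ along a set of positive density. If $a(z)=\Psi(1/z)$ is not resonant, in particular if $K$ is a closed Jordan domain, this set can be taken to have density one.*

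For banded Toeplitz matrices the limiting eigenvalue distribution was found by Schmidt and Spitzer [ScSp60] and Hirschman [Hi67], and for rational symbols by Day [Da75]. The study of general series (1.1) was begun by Ullman [Ul60, Ul71], who located limit points of the zeros of $F_n$ and $p_n$. The difficulty lies in the interior of the set of values omitted by the symbol,
$$\Omega=\mathbf C\setminus\overline{a(\{|z|<R\})}.\tag{1.5}$$
In Theorem 1.2, $\Omega$ is the interior of $K$.

Kuijlaars and Saff [KuSa95] proved for Faber polynomials that the whole sequence converges if $\Omega$ is empty, and that some subsequence converges if $\Omega$ is connected. Oh [Oh04] proved the same two statements for $\mu_n$. Their argument produces one subsequence for each component of $\Omega$. It gives no information on the density of these subsequences, and does not show that they intersect.

Miña-Díaz [Mi09] removed the connectedness assumption for a class of piecewise analytic boundaries, and proved convergence of the whole sequence for the Jordan curves in that class. Levenberg and Wielonsky [LeWi18] treated Joukowski airfoils. These works rely on explicit expansions of $\Psi$.

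Theorems 1.1 and 1.2 remove the connectedness assumption in general, and replace an unspecified subsequence by almost all $n$ (in a progression, in the resonant case). We obtain no rate for the density of $\mathcal E$. We also say nothing about individual $n\in\mathcal E$, so the conjecture in [Mi09] on the whole sequence is not addressed.

The main step is Proposition 2.2: if $p_n$ is exponentially small on a disc in $\Omega$ for a positive proportion of all $n$, then $a$ has algebraic singularities. Szemerédi's theorem reduces it to an arithmetic progression of bounded length. Along this progression, a bound on Hankel determinants yields an approximate linear recurrence at *every* $\lambda\in\mathbf C$. The characteristic roots of the recurrence carry masses that are almost independent of $\lambda$. We show that the roots with nonzero mass sweep out a closed positive current in the limit, and this current contains a continuation of the graph of $a$.

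## 2. Exponentially small determinants

If $R=\infty$, then $\Omega=\emptyset$ by Liouville's theorem. If $R<\infty$, replacing $a(z)$ by $Ra(Rz)$ multiplies all eigenvalues by $R$, so in this case we assume that $R=1$. Then $V=0$ on $\Omega$. For a closed disc $D\subset\Omega$ and $c>0$, put
$$S(D,c)=\{n;\ \max_D|p_n|\le e^{-cn}\}.$$
The following reduction is essentially the argument of [KuSa95, Oh04].

**Lemma 2.1.** *Let $\Lambda$ be an infinite arithmetic progression. Suppose that $S(D,c)\cap\Lambda$ has density zero for all $D$ and $c$. Then $\mu_n\rightharpoonup\mu$ along $\Lambda\setminus\mathcal E$, for some set $\mathcal E$ of density zero.*

*Proof.* Restrict $c$, and the center and radius of $D$, to rational values. By a diagonal argument there is a set $\mathcal E$ of density zero that contains all but finitely many elements of each $S(D,c)\cap\Lambda$.

By (1.2), the functions $u_n=n^{-1}\log|p_n|$ are locally uniformly bounded above, and $\limsup u_n=V$. Moreover, $u_n(\lambda)\to V(\lambda)$ whenever $a(z)=\lambda$ has a unique solution of smallest modulus and this solution is simple.

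This is the case for almost every $\lambda$ in the range of $a$. Indeed, the critical values are countable. If two local inverses of $a$ have the same modulus on a set of positive area, their quotient is a constant $\omega$. Then $a(\omega z)\equiv a(z)$, and the pole at $0$ forces $\omega=1$.

Thus $(u_n)$ is precompact in $L^1_{\rm loc}$. Let $u$ be a subharmonic limit along a subsequence of $\Lambda\setminus\mathcal E$. Then $u\le V$, with equality on the range of $a$. Since $u$ is upper semicontinuous and $V$ is continuous, equality holds on $\mathbf C\setminus\Omega$.

On a component of $\Omega$, the maximum principle gives either $u\equiv0$ or $u<0$. In the second case Hartogs' lemma places the tail of the subsequence in one of the sets $S(D,c)$, contrary to the choice of $\mathcal E$. Hence $u=V$, and we conclude by taking Laplacians. ∎

**Proposition 2.2.** *If some $S(D,c)$ has positive upper density, then $a$ has algebraic singularities.*

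The proof occupies Sections 3–6.

## 3. Hankel matrices

Assume the hypothesis of Proposition 2.2. Let $\lambda_0$ and $r_D$ be the center and radius of $D$, and put
$$P_n(\lambda)=n\int_{\lambda_0}^\lambda p_{n-1}(t)\,dt,\qquad\text{so that}\qquad \sum_{n\ge1}P_n(\lambda)z^n=\frac{za'(z)}{a(z)-\lambda_0}-\frac{za'(z)}{a(z)-\lambda}.$$
On compact sets, $|P_n|+|P_n'|\le C^n$. There is a $c_0>0$ such that
$$|P_n|+|P_n'|\le e^{-c_0n}\quad\text{on }D\tag{3.1}$$
for all $n$ in a set of positive upper density.

For large $\lambda$, the equation $a(z)=\lambda$ has exactly one solution $z=1/\Phi(\lambda)$ in a fixed small disc around $0$, and $\Phi(\lambda)=\lambda+\mathcal O(1)$. The residue theorem in this disc gives constants $C_1\ge1$ and $R_0\ge4C_1$ such that
$$P_n=\Phi^n+E_n,\qquad |E_n|+|E_n'|\le C_1^n,\qquad |\Phi|\ge|\lambda|/2,\qquad\text{for }|\lambda|\ge R_0.\tag{3.2}$$
In particular $|P_n|\ge(|\lambda|/4)^n$ there. So there is a constant $C_2$ with
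$$\max(1,|\lambda-\lambda_0|/r_D)^n\le C_2^n\max(1,|P_n(\lambda)|),\qquad\lambda\in\mathbf C.\tag{3.3}$$
Fix an integer $k\ge1$ such that
$$(k+1)c_0/2>\log C_2.\tag{3.4}$$

Szemerédi's theorem [Sz75] states that, given $\delta>0$ and an integer $J$, every subset of relative density $\ge\delta$ of a sufficiently long interval of integers contains a $J$-term arithmetic progression. Apply it in infinitely many intervals of one fixed length. We obtain a fixed $q\ge1$ and infinitely many $n$ such that (3.1) holds for
$$n,\ n+q,\ \dots,\ n+4kq.$$
From now on $n$ runs through these values, and we put
$$N=n/q,\qquad c=c_0q/2,\qquad f_j=P_{n+qj},\qquad g_j=\frac{f_j'}{N+j},\qquad0\le j\le4k.$$

**Conventions.** Estimates are uniform for $\lambda$ in an arbitrary fixed compact set, and hold for $N$ large enough. Constants may depend on this set, but not on $N$. Integrals are taken over this set, with respect to area in $\lambda$. A quantity is *negligible* if it is $\mathcal O(e^{-\delta N})$ for some $\delta>0$. Polynomials in a new variable $y$ are identified with their coefficient vectors, and $\|\cdot\|$ is the maximum norm.

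Define linear forms on the polynomials of degree $\le4k$ by $L(y^j)=f_j(\lambda)$ and $L^\sharp(y^j)=g_j(\lambda)$. Then
$$(\partial_\lambda L)(p)=L^\sharp\big((N+y\partial_y)p\big).\tag{3.5}$$
Let $H(\lambda)$ be the matrix with $k+1$ columns whose rows are $(f_{i+j})_{0\le j\le k}$ and $(g_{i+j})_{0\le j\le k}$, for $0\le i\le3k$. If $\deg Q\le k$, the entries of $HQ$ are the numbers $L(y^iQ)$ and $L^\sharp(y^iQ)$.

**Proposition 3.1.** *There is a family $\mathcal Q$ of $\mathcal O(1)$ nonzero polynomials $Q(\lambda,y)$, with $\deg_yQ\le k$, $\deg_\lambda Q=\mathcal O(N)$ and $\|Q\|\le e^{\mathcal O(N)}$, such that at each $\lambda$ some $Q\in\mathcal Q$ satisfies*
$$\|Q\|\ge e^{-kcN},\qquad\|HQ\|\le e^{-cN}\|Q\|.\tag{3.6}$$

*Proof.* Fix $n$ and let $\lambda\to\infty$. By (3.2), each row of $H$ is the sum of a bounded vector and a multiple of $(1,\Phi^q,\dots,\Phi^{kq})$ of size $\mathcal O(|\lambda|^{n+4kq})$. In the multilinear expansion of a minor, every term containing two of these multiples vanishes. Hence *every minor of $H$, whatever its size, has degree at most $n+4kq$.*

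Let $d_r(\lambda)$ be the largest modulus of an $r\times r$ minor, with $d_0=1$. On $D$ we have $d_{k+1}\le(k+1)!\,e^{-2(k+1)cN}$. A polynomial of degree $\le m$ that is bounded by $1$ on $D$ is bounded by $\max(1,|\lambda-\lambda_0|/r_D)^m$ everywhere. Therefore (3.3) and (3.4) give
$$d_{k+1}\le e^{-(k+1)cN}\max(1,d_1).$$
It follows that there is a smallest $r\in\{0,\dots,k\}$ with $d_{r+1}\le e^{-cN}d_r$. For this $r$ we have $d_r\ge e^{-kcN}$.

Take a largest $r\times r$ minor and adjoin one more column to its submatrix. Let $Q$ be the vector of signed $r\times r$ minors of the resulting $r\times(r+1)$ matrix, completed by zeros. For $r=0$, take $Q=1$. Then $\|Q\|=d_r$, and each entry of $HQ$ is zero or, up to sign, a minor of size $r+1$. This proves (3.6). We let $\mathcal Q$ consist of the nonzero polynomials obtained in this way from all choices of $r$, rows and columns. ∎

## 4. Masses

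Suppose for a moment that $f_j=\sum_im_iy_i^{N+j}$. We want a formula for the coefficients $m_i$ that remains meaningful for an approximate recurrence with nearly multiple roots.

Let $\Delta$ be a disc with $0\notin\overline\Delta$, and choose a branch of $t^{-N}$ on $\overline\Delta$. If $Q(y)$ has degree $\le2k$ and no zero on $\partial\Delta$, put
$$I_{Q,\Delta}(y)=\frac1{2\pi i}\int_{\partial\Delta}t^{-N}\Big(1-\frac{Q(y)^2}{Q(t)^2}\Big)\frac{dt}{t-y},\qquad m(Q,\Delta)=L(I_{Q,\Delta}).\tag{4.1}$$
Here $I_{Q,\Delta}$ is a polynomial of degree $<4k$. The only poles of the integrand in $\Delta$ are the roots of $Q$. Thus the *mass* $m(Q,\Delta)$ is a sum of contributions from the roots of $Q$ in $\Delta$. Since $N$ is real, $|m(Q,\Delta)|$ does not depend on the branch.

Put $\beta=c/20$. We call $Q\in\mathcal Q$ *admissible* at $\lambda$ if
$$\|Q\|\ge e^{-(k+1)cN},\qquad\|HQ\|\le e^{-cN/2}\|Q\|.$$
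A disc $\Delta$ of radius $\le1$ is *adapted* to a nonzero polynomial $Q$ if
$$\overline\Delta\subset\{e^{-\beta}\le|y|\le2N\},\qquad|Q|\ge e^{-\beta N}\|Q\|\ \text{ on }\partial\Delta.$$
If $\deg Q\le k$, $|t|\le2N$, $0<d\le1$, and $t$ is at distance $\ge d$ from the roots of $Q$, then factorization gives
$$|Q(t)|\ge\big(d/(CN)\big)^k\|Q\|.\tag{4.2}$$

**Lemma 4.1.** *Let $Q$ be admissible at $\lambda$, and let $\Delta$ be adapted to $Q$.*

*(a) If $\Delta$ is also adapted to a polynomial $\widetilde Q$ of degree $\le k$, then $m(Q\widetilde Q,\Delta)-m(Q,\Delta)$ is negligible. If $\widetilde Q$ is admissible too, then $m(\widetilde Q,\Delta)-m(Q,\Delta)$ is negligible.*

*(b) With $\Delta$ held fixed, $|\partial_\lambda m(Q,\Delta)|\le e^{-cN/4}\big(1+\|\partial_\lambda Q\|/\|Q\|\big)$.*

*(c) The mass is negligible if $\lambda\in D$. It is also negligible if $\Delta\subset\{|y|\ge Y\}$, where $Y$ depends only on the compact set in which $\lambda$ varies.*

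*(d) Put $Y_0=C_1^qe^{5\beta}$. Suppose that $|\lambda|\ge R_0$, that $\Delta\subset\{|y|\ge Y_0\}$, and that $\Delta$ is adapted to $y-\Phi^q$. Then $|m(Q,\Delta)|-1_\Delta(\Phi^q)$ is negligible.*

*Proof.* By (4.1), $I_{Q\widetilde Q,\Delta}-I_{Q,\Delta}=QB$, where
$$B(y)=\frac1{2\pi i}\int_{\partial\Delta}t^{-N}\frac{Q(y)}{Q(t)^2}\Big(1-\frac{\widetilde Q(y)^2}{\widetilde Q(t)^2}\Big)\frac{dt}{t-y}.$$
This is a polynomial of degree $<3k$, with $\|B\|\le N^Ce^{5\beta N}/\|Q\|$. Admissibility gives $|L(QB)|\le N^Ce^{-cN/4}$. This proves the first assertion of (a), and the second follows by symmetry.

For (b), write $\kappa=Q(y)/Q(t)$ and take $y\notin\overline\Delta$. We have $y\partial_y(t-y)^{-1}=-\partial_t\big(t/(t-y)\big)$. After an integration by parts, both $\partial_\lambda I_{Q,\Delta}$ and $(N+y\partial_y)I_{Q,\Delta}$ take the form
$$-\frac1{\pi i}\int_{\partial\Delta}t^{-N}\,\kappa\,\frac{\mathcal D\kappa}{t-y}\,dt,$$
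with $\mathcal D=\partial_\lambda$ and $\mathcal D=y\partial_y+t\partial_t$ respectively. In both cases $\mathcal D\kappa$ vanishes at $y=t$. So the integral equals $QB$ for a polynomial $B$ with
$$\deg B\le k,\qquad \|B\|\le N^Ce^{4\beta N}\|Q\|^{-1}\big(1+\|\partial_\lambda Q\|/\|Q\|\big).$$
Now (b) follows from (3.5) and admissibility.

If $\Delta\subset\{|y|\ge Y\}$, then $\|I_{Q,\Delta}\|\le N^Ce^{2\beta N}Y^{-N}$. We always have $|f_j|\le e^{CN}$. On $D$ we have $|f_j|\le e^{-2cN}$, and there we use the bound with $Y=e^{-\beta}$. This proves (c).

For (d), part (a) allows us to replace $I_{Q,\Delta}$ by $I=I_{Q\widetilde Q,\Delta}$, where $\widetilde Q=y-\Phi^q$. By (3.2),
$$L(I)=\Phi^nI(\Phi^q)+\mathcal O\big(C_1^nN^Ce^{4\beta N}Y_0^{-N}\big).$$
The remainder is negligible, and Cauchy's formula gives $|\Phi^nI(\Phi^q)|=1_\Delta(\Phi^q)$. ∎

## 5. Energy estimates

Roots with opposite masses could in principle collide and cancel. In this section we show that such collisions can be removed by a cutoff with small Dirichlet integral.

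### 5.1. Clusters of roots

Put $\varepsilon=\beta/(8k^3)$. Consider the $\mathcal O(1)$ pairs
$$\alpha=(Q,\tau),\qquad Q\in\mathcal Q,\quad\tau\in\{4j\varepsilon;\ 1\le j\le k^2\}.$$
Note that $k\tau\le\beta/2$. Fix Lipschitz functions $\chi_1,\chi_2,\chi_3$ with values in $[0,1]$ such that

- $\chi_1(t)=1$ for $t\ge-kc$, and $\chi_1(t)=0$ for $t\le-(k+1)c$;
- $\chi_2(t)=1$ for $t\le-c$, and $\chi_2(t)=0$ for $t\ge-c/2$;
- $\chi_3(t)=1$ for $|t|\ge2\varepsilon$, and $\chi_3(t)=0$ for $|t|\le\varepsilon$.

We extend them by continuity to $\pm\infty$. Let $y_i(\lambda)$ be the roots of $Q$, and define
$$\eta_\alpha(\lambda)=\chi_1\Big(\frac{\log\|Q\|}N\Big)\,\chi_2\Big(\frac1N\log\frac{\|HQ\|}{\|Q\|}\Big)\prod_{i<j}\chi_3\Big(\frac{\log|y_i-y_j|}N+\tau\Big).$$
At the finitely many points where $\deg_yQ$ drops, $\eta_\alpha$ extends continuously, by Puiseux's theorem.

A pair of roots makes its factor smaller than $1$ for at most one value of $\tau$, and there are fewer than $k^2$ pairs. Hence (3.6) gives
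$$\max_\alpha\eta_\alpha(\lambda)=1.\tag{5.1}$$

**Lemma 5.1.** *We have $\displaystyle\int|\nabla\eta_\alpha|^2=\mathcal O(1)$ and $\displaystyle\int_{\eta_\alpha>0}\frac{\|\partial_\lambda Q\|^2}{\|Q\|^2}=\mathcal O(N^2)$.*

*Proof.* Let $\varphi$ be a coefficient of $Q$, or an entry of $HQ$ divided by such a coefficient, or the multivalued function $y_i-y_j$. It satisfies an algebraic equation of bounded degree whose coefficients are polynomials in $\lambda$ of degree $\mathcal O(N)$. So its branches together take almost every value $\mathcal O(N)$ times. By the area formula,
$$\int_{e^{-CN}\le|\varphi|\le e^{CN}}|\varphi'/\varphi|^2\le\mathcal O(N)\int_{e^{-CN}\le|v|\le e^{CN}}\frac{dA(v)}{|v|^2}=\mathcal O(N^2).$$
Almost everywhere, $|\nabla\eta_\alpha|$ is bounded by a sum of terms $CN^{-1}|\varphi'/\varphi|$, each restricted to such a range. This gives the first estimate.

For the second, apply the same formula to $|\varphi'|^2/\max(|\varphi|,e^{-(k+1)cN})^2$, where $\varphi$ is a coefficient of $Q$. ∎

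Where $\eta_\alpha>0$, the polynomial $Q$ is admissible. Its roots split into *clusters* of diameter $\le e^{-(\tau+\varepsilon)N}$, at mutual distances $\ge e^{-(\tau-\varepsilon)N}$. Let $X_\alpha$ be the set of pairs $x=(\lambda,\text{cluster})$ such that $\eta_\alpha(\lambda)>0$ and the mean $y(x)$ of the cluster satisfies $e^{-3\beta/4}<|y(x)|<N$.

The disjoint union $X$ of the $X_\alpha$ is a Riemann surface with local coordinate $\lambda$. It has $\mathcal O(1)$ points over each $\lambda$, and $y$ is holomorphic on it. By (4.2), the disc of radius $e^{-\tau N}$ around $y(x)$ is adapted to $Q$. Denote its mass by $m(x)$. Locally $m$ is holomorphic, because the contour in (4.1) can be kept fixed. Lemmas 4.1(b) and 5.1 show that
$$\int_X|m'|^2\quad\text{is negligible}.\tag{5.2}$$

### 5.2. Clusters with nonzero mass

For $x\in X_\alpha$ put
$$\xi=\min(1,2\eta_\alpha)\min\big(1,(4N|m|-1)_+\big),\qquad v=\big(\log|y|+\tfrac23\beta\big)_+,\qquad\omega=\xi\min(1,6v/\beta).$$
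By Lemma 5.1 and (5.2), $\int_X|\nabla\xi|^2=\mathcal O(1)$. By Lemma 4.1(c), $|y|\le Y+1$ wherever $\xi>0$.

For $t>0$, the part of $\{\xi\ge t,\ |y|\ge e^{-2\beta/3}\}$ lying over a compact set is compact in $X$. The integrations by parts below are therefore justified by using $(\xi-t)_+$ in place of $\xi$ and letting $t\to0$.

Let $X^{(2)}$ be the surface of pairs $(x,x')$ lying over the same $\lambda$. On the part where $0<|y(x)-y(x')|<1/e$, put
$$h(x,x')=\log\log\frac1{|y(x)-y(x')|}.$$
Expressions involving $h$ are understood to be zero elsewhere.

**Lemma 5.2.** *We have*
$$\int_X\big(|\nabla\omega|^2+\omega^2|y'|^2\big)=\mathcal O(1),\qquad\int_{X^{(2)}}\omega(x)^2\omega(x')^2|\nabla h|^2=\mathcal O(1).$$

*Proof.* Let $\psi\in C_0^\infty(\mathbf C)$ be nonnegative. Testing the harmonic function $\log|y|$ against $\psi^2\xi^2v$ gives Caccioppoli's inequality
$$\int_X\psi^2\xi^2|\nabla v|^2\le4\int_Xv^2|\nabla(\psi\xi)|^2.$$
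The right-hand side is $\mathcal O(1)$, since $v$ is bounded where $\xi>0$. As $|\nabla v|=|y'/y|$ where $v>0$, the first estimate follows.

For the second we use Moser's logarithmic estimate [Mo61]. Put
$$W=\psi\,\omega(x)\omega(x'),\qquad u=\log\frac{2e(Y+1)}{|y(x)-y(x')|},$$
and discard the components of $X^{(2)}$ on which $u\equiv\infty$. Then $u$ is superharmonic, and $u\ge1$ where $W\ne0$. Test the superharmonic function $u_A=\min(u,A)$ against $W^2/u_A$, and let $A\to\infty$. This gives
$$\int W^2|\nabla u|^2/u^2\le4\int|\nabla W|^2=\mathcal O(1).$$
Finally, $|\nabla h|\le C|\nabla u|/u$. ∎

**Proposition 5.3.** *There are numbers $s=s_N\in[e^{-N^{1/2}},e^{-N^{1/4}}]$ and continuous functions $\zeta=\zeta_N:\mathbf C\to[0,1]$ with the following properties.*

*(a) On every compact set, $\int|\nabla\zeta|^2\to0$ and the area of $\{\zeta<1\}$ tends to $0$.*

*(b) Suppose that $\zeta(\lambda)>0$, and that $x,x'$ lie over $\lambda$ with $\omega(x)=\omega(x')=1$. Then*
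$$|y(x)-y(x')|\le s^2\quad\text{or}\quad|y(x)-y(x')|\ge s^{1/2}.\tag{5.3}$$

*Proof.* Let $\chi:\mathbf R\to[0,1]$ be Lipschitz, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $h_0\in5\mathbf Z\cap[\frac14\log N,\frac12\log N]$, put
$$\zeta(\lambda)=1-\max_{x,x'\text{ over }\lambda}\omega(x)\,\omega(x')\,\chi\big(h(x,x')-h_0\big),\qquad s=\exp(-e^{h_0}),$$
where an empty maximum is zero. In the situation of (b), $h$ cannot lie in $[h_0-1,h_0+1]$. This gives (5.3).

The intervals $[h_0-2,h_0+2]$ are disjoint. By Lemma 5.2, the sum over all $h_0$ of
$$\int|\nabla\zeta|^2+\operatorname{area}\{\zeta<1\}$$
is therefore $\mathcal O(1)$ on any fixed disc. For some $h_0$ this quantity is $\mathcal O(1/\log N)$. Letting the radius of the disc tend to infinity slowly enough, we obtain (a). ∎

## 6. A closed positive current

### 6.1. Groups

By (5.1) and Lemma 5.1, the functions
$$\pi_\alpha=\frac{(2\eta_\alpha-1)_+}{\sum_{\alpha'}(2\eta_{\alpha'}-1)_+}$$
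form a partition of unity with bounded Dirichlet integrals. For $x\in X_\alpha$ put
$$w_0(x)=\min\big(1,(2N|m(x)|-1)_+\big),\qquad w(x)=\pi_\alpha w_0(x).$$
Then $\int_X|\nabla w|^2=\mathcal O(1)$. Call $x$ *active* if $w(x)>0$ and $|y(x)|>e^{-\beta/2}$. At an active point, $\omega=1$.

If $\zeta(\lambda)>0$, then (5.3) divides the active points over $\lambda$ into *groups*. In the $y$-plane these have diameter $\le s^2$ and mutual distances $\ge s^{1/2}$. A group may contain points from several of the $X_\alpha$. We consider only groups $G$ situated in $|y|>e^{-\beta/3}$. Using one branch of $t^{-N}$ for the whole group, put
$$M_\alpha(G)=\sum_{x\in G\cap X_\alpha}w_0(x)m(x),\qquad M(G)=\sum_\alpha\pi_\alpha M_\alpha(G).$$

We claim that
$$M_\alpha(G)=M(G)+\mathcal O(1/N)\quad\text{whenever }\pi_\alpha>0.\tag{6.1}$$
Pick $x_0\in G$. Choose a disc $\Delta$ centered at $y(x_0)$, with radius in $[s,2s]$, whose boundary is at distance $\ge s/C$ from the roots of all admissible polynomials. By (4.2) it is adapted to all of them, and its boundary cuts no cluster. The active points with $y(x)\in\Delta$ are exactly those of $G$. Since $|m-w_0m|\le1/N$, additivity of the mass gives
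$$M_\alpha(G)=m(Q,\Delta)+\mathcal O(1/N),\qquad\alpha=(Q,\tau),\ \pi_\alpha>0.\tag{6.2}$$
Now (6.1) follows from Lemma 4.1(a).

If $|M(G)|>1/4$, then by (6.1) each $X_\alpha$ with $\pi_\alpha>0$ contains a point of $G$ at which $w_0=1$. Hence $\sum_Gw\ge1$, and we define the center of $G$ by
$$y_G=\sum_{x\in G}w(x)y(x)\Big/\sum_{x\in G}w(x).$$

A group continues uniquely to nearby values of $\lambda$: take the active points for which $y(x)$ lies in the fixed disc of radius $s$ around $y(x_0)$. By (5.3), a point can join or leave the group only when its weight $w$ tends to zero. Thus $M(G)$ and $y_G$ are, locally, continuous $H^1$ functions of $\lambda$.

**Lemma 6.1.** *With the sums taken over the groups with $|M(G)|>1/4$,*
$$\int\sum_G|\nabla y_G|^2=\mathcal O(1),\qquad\int\sum_G\big(|\partial_{\bar\lambda}y_G|^2+|\nabla M(G)|^2\big)\to0.$$

*Proof.* We have
$$\nabla y_G=\frac{\sum w\nabla y+\sum(y-y_G)\nabla w}{\sum w}.$$
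Here $|y-y_G|\le s^2$, and each $y$ is holomorphic. Lemma 5.2 gives both assertions about $y_G$.

Since $\sum\nabla\pi_\alpha=0$, we have almost everywhere
$$\nabla M=\sum_{\pi_\alpha>0}\big((M_\alpha-M)\nabla\pi_\alpha+\pi_\alpha\nabla M_\alpha\big).$$
The first terms tend to $0$ in $L^2$ by (6.1). So do the second, by (5.2) and the bound $|\nabla(w_0m)|\le C|m'|$. ∎

### 6.2. Passing to the limit

Let $U=\mathbf C\times\{|y|>e^{-\beta/4}\}$. Choose $R_1\ge R_0$ so that $|\Phi^q|\ge2Y_0+10$ for $|\lambda|\ge R_1$, and put
$$\Gamma=\{(\lambda,\Phi(\lambda)^q);\ |\lambda|>R_1\}.$$

**Proposition 6.2.** *There is a closed positive current $\Theta$ of bidimension $(1,1)$ on $U$ such that*

*(a) $\Theta=0$ over the interior of $D$, and on $\{|\lambda|>R_1,\ Y_0+2<|y|<Y_0+3\}$;*

*(b) $\Theta\wedge i\,d\lambda\wedge d\bar\lambda\ge[\Gamma]\wedge i\,d\lambda\wedge d\bar\lambda$ on $\{|\lambda|>R_1\}$.*

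*Proof.* Let $\theta:[0,\infty[\,\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,\infty[$. Put
$$W_G=\zeta\,\theta(|M(G)|),\qquad \iota_G(\lambda)=(\lambda,y_G(\lambda)).$$
For a test $2$-form $\varphi$ on $U$, define
$$\langle\Theta_N,\varphi\rangle=\int\sum_GW_G\,\iota_G^*\varphi.$$
By Lemma 6.1 the $\Theta_N$ have locally bounded mass. So a subsequence converges weakly to a current $\Theta$.

The pull-back of $d\lambda\wedge dy$ is $\partial_{\bar\lambda}y_G\,d\lambda\wedge d\bar\lambda$. Hence $\Theta$ vanishes on forms of type $(2,0)$ and $(0,2)$. For $\gamma=A\,d\lambda+B\,dy$ we have
$$\iota_G^*(i\gamma\wedge\bar\gamma)=\big(|A+B\partial_\lambda y_G|^2-|B\partial_{\bar\lambda}y_G|^2\big)\,i\,d\lambda\wedge d\bar\lambda.$$
By Lemma 6.1, $\Theta$ is therefore positive.

Next we show that $\Theta$ is closed. The pairs $(\lambda,G)$ with $\zeta>0$ and $|M(G)|>1/4$ form a surface over the $\lambda$-plane. For $t>0$, consider the part where $W_G\ge t$ and $\iota_G$ lies in a given compact subset of $U$. This part is compact. Indeed, each of its groups contains a point with $w\ge1/C$, and a sequence of such points has a subsequence converging to an active point. The corresponding groups are then eventually the continuations of the group of that point.

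So Stokes' formula has no boundary term. For a test $1$-form $\varphi$ it gives
$$|\langle\Theta_N,d\varphi\rangle|\le C\int\sum_G|\nabla W_G|\,(1+|\nabla y_G|).$$
This tends to $0$ by Proposition 5.3(a), Lemma 6.1 and the Cauchy–Schwarz inequality.

Property (a) holds because, by Lemma 4.1(c) and (d), there are no active points near any compact subset of these regions when $N$ is large.

For (b), let $|\lambda|>R_1$ and $\zeta(\lambda)>0$. Choose a disc centered at $\Phi^q$, with radius in $[s^2,2s^2]$, whose boundary is at distance $\ge s^2/C$ from the roots of all admissible polynomials. By Lemma 4.1(d) its mass has modulus $1+o(1)$. So it contains $y(x_0)$ for some active point $x_0$. Let $G$ be the group of $x_0$. Applying Lemma 4.1(d) to the disc in (6.2), we get $|M(G)|=1+o(1)$. Thus $W_G=\zeta$ and $y_G=\Phi^q+\mathcal O(s^2)$. Since $\zeta\to1$ in measure, (b) follows. ∎

### 6.3. End of the proof of Proposition 2.2

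We use two classical results.

*Siu's theorem* ([Si74], see also [De12, Chapter III, §8]). Let $\Theta$ be a closed positive current of bidimension $(1,1)$. The set where its Lelong number is $\ge1$ is analytic, of dimension $\le1$. If $\Gamma$ is an irreducible analytic curve, then $1_\Gamma\Theta=\gamma[\Gamma]$, where $\gamma$ is the infimum of the Lelong numbers of $\Theta$ along $\Gamma$.

*The Thullen–Remmert–Stein theorem* [ReSt53]. Let $A$ be an irreducible analytic curve in a domain $B\subset\mathbf C^2$, and let $Z$ be an analytic subset of $B\setminus A$ of pure dimension $1$. If the closure of $Z$ is analytic (possibly empty) near one point of $A$, then it is analytic in $B$.

By Proposition 6.2(b), the Lelong numbers of $\Theta$ along $\Gamma$ are $\ge1$. Hence $\Gamma$ is contained in an analytic subset of $U$ of pure dimension $1$, which lies in $\operatorname{supp}\Theta$.

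Put $\rho=e^{\beta/(4q)}>1$. Let $Z$ be the inverse image of this subset under the local biholomorphism
$$\{0<|z|<\rho\}\times(\mathbf C\setminus\{0\})\ni(z,t)\longmapsto(\lambda_0+1/t,\ z^{-q})\in U.$$
Let $g=1/(a-\lambda_0)$, which is bounded and holomorphic in the unit disc. Then $Z$ contains $(z,g(z))$ for small $z\ne0$.

By Proposition 6.2(a), $Z\subset\{|t|\le1/r_D\}$. Moreover, $Z$ avoids a neighborhood of $(z_*,0)$ whenever $Y_0+2<|z_*|^{-q}<Y_0+3$. Therefore the closure of $Z$ is analytic in $\{0<|z|<\rho\}\times\mathbf C$, and it is proper over the $z$-variable. It is thus the zero set of a polynomial
$$t^d+b_1(z)t^{d-1}+\dots+b_d(z),$$
with $b_j$ bounded and holomorphic in $0<|z|<\rho$.

The function $t=g(z)$ annihilates this polynomial near $z=0$, hence in the whole unit disc. Since $\rho>1$, Puiseux's theorem shows that $g$ continues holomorphically across all but finitely many points of the unit circle, and has convergent Puiseux expansions at the remaining ones. So $a=\lambda_0+1/g$ has algebraic singularities. ∎

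## 7. Convergence of the counting measures

It remains to treat symbols with algebraic singularities. The argument is related to the study of the leading term in [Mi09], but we use the full asymptotic expansion.

**Proposition 7.1.** *Let $a$ have algebraic singularities. There is an infinite arithmetic progression $\Lambda$ such that every $S(D,c)\cap\Lambda$ has density zero. If $a$ is not resonant, one can take $\Lambda=\mathbf N$.*

*Proof.* For $\lambda\in\Omega$, the function $1/(a-\lambda)$ is bounded in the unit disc. Near $z_i$ it has an expansion
$$\sum_{\sigma\in\frac1d\mathbf Z,\ \sigma\ge0}b_{i,\sigma}(\lambda)(1-z/z_i)^\sigma.$$
If $a(z_i)$ is finite, the $b_{i,\sigma}$ are polynomials in $1/(a(z_i)-\lambda)$ without constant term. If $a(z_i)=\infty$, they are polynomials in $\lambda$. Since $z_i$ is a branch point, $b_{i,\sigma}\not\equiv0$ for some non-integer $\sigma$.

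Darboux's method [FlSe09, Chapter VI], applied to (1.2), gives a complete asymptotic expansion
$$p_{n-1}(\lambda)\sim\sum_\sigma n^{-\sigma-1}\sum_{i=1}^pA_{i,\sigma}(\lambda)z_i^{-n}.$$
Each $A_{i,\sigma}$ is a linear combination of the $b_{i,\sigma'}$. For each $i$ they are not all zero: $A_{i,\sigma}=b_{i,\sigma}/\Gamma(-\sigma)$ for the least non-integer $\sigma$ with $b_{i,\sigma}\not\equiv0$.

Let $\ell$ be a common multiple of the orders of those quotients $z_i/z_j$ that are roots of unity. For $n=r+\ell j$, the inner sum equals
$$\sum_\gamma B_{\gamma,\sigma,r}(\lambda)\gamma^j,\qquad B_{\gamma,\sigma,r}=\sum_{i;\ z_i^{-\ell}=\gamma}z_i^{-r}A_{i,\sigma}.$$
Here $\gamma$ runs through the distinct values of $z_i^{-\ell}$. No quotient of two different $\gamma$ is a root of unity.

By Vandermonde's determinant, there is a residue $r$ for which the $B_{\gamma,\sigma,r}$ do not all vanish identically. If $a$ is not resonant, this holds for every $r$. Indeed, the points $z_i$ belonging to one $\gamma$ then have different values $a(z_i)$, so their terms cannot cancel, by uniqueness of partial fractions.

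Fix such an $r$, and take the least $\sigma$ for which some $B_{\gamma,\sigma,r}\not\equiv0$. Given $D$, choose $\lambda\in D$ at which this rational function does not vanish. Then
$$p_{n-1}(\lambda)=n^{-\sigma-1}(t_j+o(1)),\qquad t_j=\sum_\gamma B_\gamma\gamma^j,$$
with constants $B_\gamma$ that are not all zero.

The vectors $(\gamma^j)_\gamma$ are equidistributed in the closed subgroup of a torus that they generate. This subgroup has finitely many components, and each is visited along an arithmetic progression. By Vandermonde's determinant again, $t_j$ does not vanish identically on any arithmetic progression. So the real-analytic function $(x_\gamma)\mapsto\sum B_\gamma x_\gamma$ is not identically zero on any component, and its zero set has Haar measure zero.

Consequently, the upper density of $\{j;\ |t_j|\le\delta\}$ tends to $0$ with $\delta$. It follows that $S(D,c)$ meets the residue class $r-1$ modulo $\ell$ in a set of density zero. ∎

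*Proof of Theorem 1.1.* If $a$ does not have algebraic singularities, then every $S(D,c)$ has density zero by Proposition 2.2. Otherwise we use Proposition 7.1. In both cases Lemma 2.1 gives the result. ∎

*Proof of Theorem 1.2.* Put $a(z)=\Psi(1/z)$. This function is bounded near the unit circle, so a meromorphic continuation across a point of the circle would be holomorphic there. Hence $R=1$. The function $V$ is the Green function of $\mathbf C\setminus K$, extended by zero. So $\mu=\mu_K$, and $\Omega$ is the interior of $K$.

By (1.4),
$$\sum_{n\ge0}F_n(\lambda)z^n=-\frac{za'(z)}{a(z)-\lambda}.$$
This function is holomorphic in $|z|<\varrho(\lambda)$. For $\lambda\notin K$, its only singularity in the unit disc is a simple pole at the solution of $a(z)=\lambda$. The proof of Lemma 2.1 therefore applies to $F_n$ in place of $p_n$.

Comparison with (1.2) gives $F_n'=np_{n-1}$. By Cauchy's estimates, if $F_n$ is exponentially small on a disc in $\Omega$, then so is $p_{n-1}$ on a smaller disc. Propositions 2.2 and 7.1 show that such $n$ have density zero in $\mathbf N$ if $a$ is not resonant, and in one fixed arithmetic progression otherwise.

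Finally, if $K$ is a closed Jordan domain, Carathéodory's theorem shows that $a$ is injective on the unit circle. So $a$ is not resonant. ∎
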